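\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\val}{\operatorname{val}}

\title{Simple and Deterministic Approximations for $k$-Cut\\
  via Bottleneck Labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  A $k$-cut of an undirected graph is a set of edges whose deletion
  leaves $k$ or more components. Quanrud [2018] showed that the
  standard LP relaxation of minimum $k$-cut can be
  $(1+\eps)$-approximated in $O(m\log^3 n/\eps^2)$ deterministic time,
  and deduced a $(2+\eps)$-approximation for $k$-cut in the same time.
  His proof combines multiplicative weights, a fully dynamic minimum
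  spanning tree, a hierarchy of lazy weight updates, and primal-dual
  rounding.

  We give a short proof that needs none of these, and that improves
  the running time to $O(m\log^2 n/\eps^2)$. The algorithm makes
  $O(\log n/\eps^2)$ passes over the edges. It resets the label of
  each edge to the edge's capacity plus the bottleneck label between
  its endpoints. Primal and dual solutions are read off from the
  labels. The only nonelementary tool is a link-cut tree.
\end{abstract}

\section{Introduction}

Consider an undirected graph $G=(V,E)$ on $n$ vertices and $m$ edges,
in which edge $e$ has capacity $c_e>0$, and an integer $k$ with
$2\le k\le n$. For $S\subseteq E$ and $w\in\mathbb{R}^E$ we write
$w(S)=\sum_{e\in S}w_e$. We call $S$ a \emph{$k$-cut} if $G-S$ has at
least $k$ components. The \emph{minimum $k$-cut} problem asks for a
$k$-cut that minimizes $c(S)$.

Goldschmidt and Hochbaum~\cite{gh} proved that the problem is
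polynomial for each fixed $k$ and NP-hard in general. Saran and
Vazirani~\cite{sv} obtained a $(2-2/k)$-approximation, and Nagamochi
and Kamidoi~\cite{nk} reached the same ratio in $O(mn+n^2\log n)$
deterministic time. Under the small set expansion hypothesis, no
constant below $2$ is achievable in polynomial time~\cite{man}.
Quanrud~\cite{q18} came within $\eps$ of this barrier in
$O(m\log^3 n/\eps^2)$ deterministic time, for every $k$, by
approximating an LP relaxation and rounding the result.

Most of the work in \cite{q18} goes into implementing the
multiplicative weight update (MWU) method. Each iteration selects a
forest and changes the weights of all its edges, and there is no time
to do either explicitly. Following~\cite{cq}, the forest is drawn from
a dynamic minimum spanning tree~\cite{hlt}. It is then split into
canonical subforests, each with its own structure for delaying weight
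updates. We show that this machinery becomes unnecessary if the
packing is built one edge at a time instead of one forest at a time.

\subsection{The main result}

We assume that $G$ is connected and simple.\footnote{Loops may be
  deleted. Parallel edges may be merged by adding their capacities; a
  primal value is then copied to each original edge, and a packing is
  split in proportion to capacity. If $G$ has $h<k$ components,
  identify one vertex from each and replace $k$ by $k-h+1$. This
  preserves the forests, the quantity $n-k$, and the $k$-cuts.}
Arithmetic operations and comparisons take unit time. The relaxation,
due to Naor and Rabani~\cite{nr}, is
\begin{equation}\tag{L}\label{L}
  \min\ \langle c,x\rangle
  \quad\text{s.t.}\quad x(T)\ge k-1 \text{ for every spanning tree } T,
  \quad x\in[0,1]^E.
\end{equation}
Let $\opt$ be its value. Quanrud also treats the covering LP
\begin{equation}\tag{C}\label{C}
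  \min\ \langle c,x\rangle
  \quad\text{s.t.}\quad x(F)\ge |F|+k-n \text{ for every forest } F,
  \quad x\ge 0,
\end{equation}
and its dual, which has one variable for each forest:
\begin{equation}\tag{P}\label{P}
  \max\ \val(y)=\sum_F(|F|+k-n)\,y_F
  \quad\text{s.t.}\quad \sum_{F\ni e}y_F\le c_e \text{ for every } e,
  \quad y\ge 0.
\end{equation}
We prove the main theorems of \cite{q18}, for all three LPs and for
$k$-cut, with one logarithm fewer. As in \cite{q18}, the packing $y$
is represented implicitly.

\begin{theorem}\label{thm:lp}
  For $\eps\in(0,1)$, there is a deterministic
  $O(m\log^2 n/\eps^2)$-time algorithm that finds $x$ feasible for
  \eqref{L} and \eqref{C}, and $y$ feasible for \eqref{P}, such that
  $\langle c,x\rangle\le(1+\eps)\val(y)$. In particular, it
  approximates each of the three LPs within a factor of $1\pm\eps$.
\end{theorem}

\begin{theorem}\label{thm:cut}
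  For $\eps\in(0,1)$, there is a deterministic
  $O(m\log^2 n/\eps^2)$-time algorithm that finds a $k$-cut of
  capacity at most $(2+\eps)\opt$.
\end{theorem}

Apart from sorting, union-find and planar convex hulls, we use one
outside result.

\begin{lemma}[Sleator and Tarjan~\cite{st}]\label{lem:st}
  A forest on $n$ vertices with real edge labels can be maintained
  deterministically, in $O(\log n)$ amortized time per operation,
  under the following operations: delete an edge; join two trees by an
  edge with a given label; and report an edge of minimum label on the
  path between two given vertices of a tree.
\end{lemma}

\subsection{Overview of the algorithm}

Each edge $e$ carries a label $\ell_e$. The \emph{bottleneck value}
$d(u,v)$ is the maximum, over all $u$--$v$ paths in $G$, of the
smallest label on the path. Figure~\ref{fig:alg} gives the whole
algorithm for the LP. It has an accuracy parameter $\delta\in(0,1/4]$,
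which will be $\eps/8$.

\begin{figure}[ht]
  \begin{framed}
    \noindent\underline{\texttt{bottleneck-labels}$(G,c,k,\delta)$}
    \begin{enumerate}
    \item Set $\ell_e\gets0$ for all $e\in E$, and let
      $R=\lceil 2\ln n/\delta^2\rceil$.
    \item For each round $r=1,\dots,R$:
      \begin{enumerate}
      \item For each edge $e=uv$ in turn, set
        $\ell_e\gets d(u,v)+c_e$.
      \item For each distinct set $S=\{e:\ell_e\le t\}$ with $t\ge0$,
        plot the point
        \[
          (\text{number of components of } G-S,\ c(S)).
        \]
      \end{enumerate}
    \item On the lower convex hull of the plotted points, find the
      segment whose endpoints $(p,c(A))$ and $(q,c(B))$ satisfy
      $p<k\le q$.
    \item Return $x=(1-\beta)\mathbf{1}_A+\beta\mathbf{1}_B$, where
      $\beta=(k-p)/(q-p)$.
    \end{enumerate}
  \end{framed}
  \caption{Approximating the $k$-cut LP.}\label{fig:alg}
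\end{figure}

Think of one forest $F_t$ for each real $t\ge0$. Step 2(a) inserts $e$
into the first $c_e$ units of forests in which it closes no cycle.
Each edge is inserted $R$ times, so dividing by $R$ gives a feasible
packing $y$ (Section~\ref{sec:pack}). In Section~\ref{sec:cover} we
show that the progress made in a round is at least the capacity of the
sets plotted in that round. This gives a linear recurrence, whose
solution shows that $\val(y)$ is nearly $\langle c,x\rangle$.
Section~\ref{sec:together} completes the proof of
Theorem~\ref{thm:lp}. Since $x$ mixes only two edge sets, it can be
rounded by an averaging argument (Section~\ref{sec:round}).

\subsection{Further related results and discussion}

\paragraph{Greedy forests.}
For unit capacities, the first round partitions $E$ into successive
maximal forests, as in the sparse certificates of Nagamochi and
Ibaraki~\cite{ni}. After $R$ rounds, each forest is the one that
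Kruskal's algorithm selects when edges are ordered by their load in
the earlier forests and edges of load $R$ are ignored. Our process is
therefore a capacitated and reordered form of the greedy tree packing
studied by Thorup~\cite{th}; see~\cite{ak} for recent work. We use no
convergence theorem for that packing. Greedy insertion into bases with
nested spans also appears in Quanrud's matroid push-relabel
algorithm~\cite{q23}, whose nearly linear time approximations for real
capacities are randomized. The exponential function in our analysis is
a descendant of the usual MWU potential~\cite{gk}. What we believe to
be new is the label rule for arbitrary capacities, together with its
direct analysis against \eqref{L}.

\paragraph{Lagrangian relaxation.}
Trading the number of components against capacity along a convex hull
is the approach of Barahona~\cite{ba} and of Ravi and Sinha~\cite{rs}.
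Chekuri, Quanrud and Xu~\cite{cqx} showed that the exact hull, given
by the principal sequence of partitions, determines the optimum of
\eqref{L}. For polynomially bounded integer capacities, this sequence
can now be computed in randomized almost linear time~\cite{cs}. We
take the hull of only those sets that the algorithm encounters.

\paragraph{Rounding.}
Our rounding adapts that of Ravi and Sinha~\cite{rs} to two partitions
that need not be nested, with a case distinction in the manner of Jain
and Vazirani~\cite{jv}. In \cite{q18} this step uses the primal-dual
rounding of Chekuri, Guha and Naor~\cite{cgn}, which applies to every
feasible $x$ and loses a factor of $2(1-1/n)$. We neither need nor
reprove that more general statement.

\section{Packing forests in $O(\log n)$ time per label update}
\label{sec:pack}

For $t\ge0$, let $G_t$ be the graph on $V$ formed by the edges whose
current label exceeds $t$. Then
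\begin{equation}\label{eq:conn}
  u \text{ and } v \text{ are connected in } G_t \iff t<d(u,v).
\end{equation}
Suppose $e=uv$ is updated in round $r$, and let $d$ be the value of
$d(u,v)$ just before the update. We assign to this update the interval
\[
  I_{e,r}=[d,\,d+c_e).
\]
Its length is $c_e$, and its right endpoint is the new label of $e$.

\begin{lemma}\label{lem:update}
  For $t\in I_{e,r}$, the update adds $e$ to $G_t$ and thereby joins
  two components. For every other $t\ge0$, the components of $G_t$ do
  not change.
\end{lemma}

\begin{proof}
  The edge $e$ is itself a $u$--$v$ path, so its old label is at most
  $d$. Hence the only possible change to $G_t$ is the addition of $e$,
  and $e$ is present after the update exactly when $t<d+c_e$.
  By~\eqref{eq:conn}, its endpoints were in different components
  exactly when $t\ge d$.
\end{proof}

Let $\kappa_r(t)$ be the number of components of $G_t$ at the end of
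round $r$. It is a step function of $t$ with finitely many steps, and
$\kappa_0(t)=n$. Define
\[
  F_t=\{e: t\in I_{e,r}\text{ for some } r\}.
\]
Each $G_t$ starts with no edges, and by Lemma~\ref{lem:update}, $F_t$
consists of the edges that joined two of its components on arrival. So
$F_t$ is a forest with $n-\kappa_R(t)$ edges. For each forest $F$ with
$|F|>n-k$, set
\[
  y_F=\frac1R\cdot\bigl(\text{total length of }\{t\ge0:F_t=F\}\bigr),
\]
and set $y_F=0$ for all other forests. These values are finite, because
$F_t$ is empty for large $t$. The $mR$ intervals are our implicit
representation of $y$.

\begin{lemma}\label{lem:pack}
  The vector $y$ is feasible for \eqref{P}, and for every $\tau\ge0$,
  \[
    R\val(y)\ge\int_0^\tau\bigl(k-\kappa_R(t)\bigr)\,dt.
  \]
\end{lemma}

\begin{proof}
  An edge $e$ lies in $F_t$ only for $t$ in the union of $R$ intervals
  of length $c_e$, so $\sum_{F\ni e}y_F\le c_e$. Since
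  $|F_t|+k-n=k-\kappa_R(t)$, we have
  $R\val(y)=\int_0^\infty\max\{0,k-\kappa_R(t)\}\,dt$, which implies
  the inequality.
\end{proof}

The labels are computed by the familiar rule for maintaining a maximum
spanning tree when a weight increases.

\begin{lemma}\label{lem:time}
  Each label update takes $O(\log n)$ amortized time.
\end{lemma}

\begin{proof}
  We use Lemma~\ref{lem:st} to store a spanning tree $T$ with the
  following invariant: for every $t\ge0$, the graphs $T\cap G_t$ and
  $G_t$ have the same components. Any spanning tree will do at the
  start. To update $e=uv$, find an edge $f$ of minimum label on the
  $u$--$v$ path in $T$. By the invariant and~\eqref{eq:conn}, this
  label is $d=d(u,v)$. Delete $f$ from $T$ and insert $e$ with label
  $d+c_e$. (Possibly $f=e$.)

  If $t<d$, then the whole path lay in $G_t$, so the exchange preserves
  the components of $T\cap G_t$. If $t\ge d$, then $T\cap G_t$ loses no
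  edge, and it gains $e$ exactly when $t\in I_{e,r}$. These are the
  changes described in Lemma~\ref{lem:update}, so the invariant
  persists.
\end{proof}

\section{Extracting a fractional $k$-cut from the labels}
\label{sec:cover}

Let $S_r(t)$ be the set of edges with label at most $t$ at the end of
round $r\ge1$. The graph $G-S_r(t)$ has $\kappa_r(t)$ components, so
the plotted points are the pairs $(\kappa_r(t),c(S_r(t)))$. They
include $(1,0)$, from $t=0$, and $(n,c(E))$, from large $t$. Thus the
segment sought in step 3 exists, and
\begin{equation}\label{eq:mix}
  0<\beta\le1,\qquad (1-\beta)p+\beta q=k.
\end{equation}
Let $z=\langle c,x\rangle=(1-\beta)c(A)+\beta c(B)$. This is the height
of the hull above $k$.

\begin{lemma}\label{lem:feasible}
  The vector $x$ is feasible for \eqref{L}.
\end{lemma}

\begin{proof}
  Clearly $x\in[0,1]^E$. A spanning tree $T$ has at least $p-1$ edges
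  in $A$ and at least $q-1$ edges in $B$. By~\eqref{eq:mix},
  $x(T)\ge k-1$.
\end{proof}

It remains to compare $z$ with $\val(y)$. We do so by bounding
$c(S_r(t))$ from both sides. The upper bound is the progress made below
level $t$ during round $r$.

\begin{lemma}\label{lem:round}
  For all $r\in\{1,\dots,R\}$ and $t\ge0$,
  \[
    c(S_r(t))\le\int_0^t\bigl(\kappa_{r-1}(s)-\kappa_r(s)\bigr)\,ds.
  \]
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:update}, the integrand counts the edges $e$ with
  $s\in I_{e,r}$. If $e\in S_r(t)$, then $I_{e,r}\subseteq[0,t)$, so
  $e$ contributes $c_e$ to the integral.
\end{proof}

The lower bound comes from the line through the chosen segment, which
lies on or below every plotted point. Its height is at most $0$ at $1$,
and is $c(A)\ge0$ at $p$. Its height at $k$ is $z$, which is positive
because $q\ge2$ forces $B\ne\emptyset$. The line therefore has a slope
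$\lambda>0$ and a root $a\in[1,p]$. As $k-a\ge k-p\ge1$, we obtain
\begin{equation}\label{eq:line}
  z=\lambda(k-a)\ge\lambda
  \qquad\text{and}\qquad
  c(S_r(t))\ge\lambda\bigl(\kappa_r(t)-a\bigr)
  \quad\text{for all } r\ge1,\ t\ge0.
\end{equation}

\begin{lemma}\label{lem:main}
  $\val(y)\ge(1-2\delta)z$.
\end{lemma}

\begin{proof}
  Let $H_r(t)=\int_0^t(\kappa_r(s)-a)\,ds$, a continuous, piecewise
  linear function. Lemma~\ref{lem:round} and~\eqref{eq:line} give
  $\lambda H_r'(t)\le c(S_r(t))\le H_{r-1}(t)-H_r(t)$ away from the
  finitely many breakpoints. That is,
  \begin{equation}\label{eq:rec}
    H_r+\lambda H_r'\le H_{r-1}.
  \end{equation}
  Informally, each round moves the graph of $H$ to the right by about
  $\lambda$. To make this precise, define
  \[
    U_r(t)=\frac{n\lambda}{\delta}\cdot
    \frac{\exp(\delta t/\lambda)}{(1+\delta)^r},
    \qquad\text{so that}\qquad
    U_r+\lambda U_r'=(1+\delta)U_r=U_{r-1}.
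  \]
  We claim that $H_r\le U_r$ on $[0,\infty)$. For $r=0$ we have
  $H_0(t)\le nt\le U_0(t)$, since $s\le\exp(s)$ for all $s$. For
  $r\ge1$, let $g=H_r-U_r$. By~\eqref{eq:rec} and induction,
  $g+\lambda g'\le H_{r-1}-U_{r-1}\le0$. So the continuous function
  $\exp(t/\lambda)\,g(t)$ is nonincreasing. It is negative at $t=0$,
  and the claim follows.

  Now take $\tau=(1-\delta)R\lambda$. Using
  $\ln(1+\delta)\ge\delta-\delta^2/2$, then $\delta^2R\ge2\ln n\ge1$
  and $\lambda\le z$, we get
  \[
    H_R(\tau)\le U_R(\tau)
    \le\frac{n\lambda}{\delta}\exp(-\delta^2R/2)
    \le\frac{\lambda}{\delta}\le\delta Rz.
  \]
  By Lemma~\ref{lem:pack} and~\eqref{eq:line},
  \[
    R\val(y)\ge(k-a)\tau-H_R(\tau)
    =(1-\delta)Rz-H_R(\tau)\ge(1-2\delta)Rz.\qedhere
  \]
\end{proof}

\section{Putting the pieces together}
\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:lp}]
  Run \texttt{bottleneck-labels} with $\delta=\eps/8$. By
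  Lemmas~\ref{lem:pack} and~\ref{lem:feasible}, $y$ is feasible for
  \eqref{P} and $x$ is feasible for \eqref{L}. Every solution $x'$ of
  \eqref{L} also solves \eqref{C}: extending a forest $F$ to a spanning
  tree $T$ gives $x'(F)\ge k-1-|T\setminus F|=|F|+k-n$. Together with
  weak duality between \eqref{P} and \eqref{C}, this places all three
  optimal values between $\val(y)$ and $z$. By Lemma~\ref{lem:main},
  \begin{equation}\label{eq:final}
    z\le\frac{\val(y)}{1-\eps/4}\le(1+\eps/2)\val(y)\le(1+\eps/2)\opt.
  \end{equation}

  Step 2(a) takes $O(m\log n)$ amortized time per round by
  Lemma~\ref{lem:time}. For step 2(b), add the edges to a union-find
  structure in decreasing order of label, tracking the number of
  components and the capacity of the edges not yet added. This also
  takes $O(m\log n)$ time. For each number of components we keep only
  the cheapest point so far, along with its pair $(r,t)$. The hull of
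  these at most $n$ sorted points takes $O(n)$ time, and $A$ and $B$
  are recovered from the stored intervals in $O(m)$ time. The total is
  $O(Rm\log n)=O(m\log^2n/\eps^2)$.
\end{proof}

\section{Rounding two edge sets to a $k$-cut}
\label{sec:round}

Recall that $G-A$ has $p$ components, that $G-B$ has $q$ components,
and that $z=(1-\beta)c(A)+\beta c(B)$ with $\beta=(k-p)/(q-p)$.

\begin{lemma}\label{lem:rounding}
  A $k$-cut of capacity at most $2z$ can be found from $A$ and $B$ in
  $O(m\log n)$ time.
\end{lemma}

\begin{proof}
  If $\beta\ge1/2$, return $B$. It is a $k$-cut, and
  $c(B)\le2\beta c(B)\le2z$.

  Suppose $\beta<1/2$. Call the components of $G-(A\cup B)$
  \emph{pieces}; there are at least $q$ of them. The \emph{price} of a
  piece is the capacity of the edges of $B$ with exactly one endpoint
  in it. The prices sum to at most $2c(B)$. Set aside one piece inside
  each of the $p$ components of $G-A$. At least $q-p$ pieces remain, so
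  the $k-p$ cheapest of them have total price at most $2\beta c(B)$.
  Return $A$ together with the edges of $B$ that leave these $k-p$
  pieces.

  After these edges are deleted, each chosen piece is a component by
  itself, and the $p$ pieces set aside lie in $p$ further components.
  So we have a $k$-cut. Since $2(1-\beta)>1$, its capacity is at most
  $c(A)+2\beta c(B)\le2z$. The work consists of two computations of
  connected components and one sort.
\end{proof}

Lemma~\ref{lem:rounding} and~\eqref{eq:final} give a $k$-cut of
capacity at most $(2+\eps)\opt$ in $O(m\log^2n/\eps^2)$ total time.
This proves Theorem~\ref{thm:cut}.

\end{document}
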